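\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Ballistic transport and normal diffusion of a bouncing ball over a periodic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horizontal motion of an elastic ball bouncing on a periodic floor is derived from the exact collision law, with no assumption of random impacts. It is governed by the slope $\eps$ of the floor and a dimensionless energy $L$. For small $L\eps^2$, invariant curves near the launch angle of $45^\circ$ keep the mean squared displacement ballistic at all times. For large $L\eps^2$ this barrier is absent. When $\eps\to0$ and $L\eps^3/(\ln L)^2\to\infty$, we prove a scaling law for the probability distribution. It passes from a ballistic form to a Gaussian with diffusion coefficient $64V^3/(135\pi g\eps^2)$, where $V$ is the speed at floor level and $g$ is gravity. In this regime superdiffusive exponents occur as local slopes of a single crossover curve.
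\end{abstract}

\maketitle

\section{Introduction}

A cloud of particles can spread diffusively even when no random force acts on it. If nearby trajectories separate quickly, a small uncertainty in the initial conditions is converted into a sequence of nearly independent impulses. Hamiltonian systems are a delicate setting for this mechanism, because their chaotic trajectories coexist with islands and invariant curves, which can block or enhance transport \cite{LL}.

The usual measure of spreading is the mean squared displacement (MSD), $\langle\Delta x^2\rangle\propto t^{2\mu}$. Transport is normal for $\mu=1/2$, superdiffusive for larger $\mu$, and ballistic for $\mu=1$. A ball bouncing on a corrugated floor is one of the simplest systems in which $\mu$ can be studied. Harayama and Gaspard \cite{HG} found chaos with small elliptic islands, and an effective diffusion coefficient that depends irregularly on the energy. For a sinusoidal floor, Boscolo, da Silva Junior and Barreiro \cite{BSB} reported $\mu=0.5$ at one amplitude and $\mu=0.65$ at a smaller one. They proposed that the distribution is a Gaussian of width $t^\mu$, with a fitted constant. Barreiro \cite{B25} later found a Gaussian with linear MSD for a rougher floor, and raised the problem of locating transitions between regimes. These findings rest on simulations.

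Rigorous results exist for related systems. In random billiards the impact points are \emph{assumed} independent and uniform, and weak scattering is then described by the Legendre operator \cite{FNZ,CFG}. For the deterministic standard map with large parameter $K$, Blumenthal, De Simoi and Zhang \cite{BDZ} proved a central limit theorem over $o(K^{1/4})$ iterations. Neither result applies to the bouncing ball. Its impact points are deterministic, and its map loses twist at the angle of maximum range, where barriers of the kind known in nontwist maps \cite{CGM} may form.

In this work we obtain the transport laws of the exact model, for a class of floors that includes the sinusoid. Section II constructs the map and proves that the long-time MSD is ballistic in two situations: in infinitely many energy windows for every floor, and for small $L\eps^2$. It also shows that $L\sim\eps^{-2}$ is the correct threshold for the barrier. Section III contains the main result, the convergence of the velocity to an explicit diffusion process. The proof controls $o(K/\ln^2K)$ collisions, with $K=L\eps$, including the passages through zero twist. Section IV derives the probability distribution function (PDF) and the MSD, with no adjustable constant. Section V states what remains open.

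\section{The Model}

A point particle falls in a uniform field $g$ and is reflected elastically by the floor $y=\beta f(x/\alpha)$. The profile $f$ is smooth and $2\pi$-periodic, and all zeros of $f''$ are simple. We normalize it by $\overline f=0$ and $\overline{f'^2}=1/2$, where the bar is the average over a period. The floor of Ref.~\cite{BSB} is $f=\cos$, with heights measured from its mean level.

Let $V$ be the speed at $y=0$. Measuring lengths in units of $\alpha$ and velocities in units of $V$ leaves two parameters,
\begin{equation}
\eps=\frac{\beta}{\alpha},\qquad L=\frac{V^2}{g\alpha}.
\end{equation}
In these units the floor is $y=\eps f(x)$, gravity is $1/L$, and the squared speed is $1-2y/L$. The particle can pass over the crests, $L>2\eps\max f$. We write $u$ for the horizontal velocity, $\Delta x(t)=\int_0^t u\,dt'$ for the displacement, and
\[
c=c(u)=\sqrt{1-u^2}.
\]

The \emph{equilibrium ensemble} is the Liouville measure at fixed energy, with $x$ taken modulo $2\pi$. Position and direction are uniformly distributed in it, and it is invariant. As usual for billiards, we discard the null set of trajectories with a tangential collision or with infinitely many collisions in finite time. As $\eps/L\to0$ the equilibrium velocity becomes uniform in the unit disc, so the law of $u$ tends to the semicircle
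\begin{equation}
\varpi(du)=\frac2\pi\,c\,du. \label{semi}
\end{equation}

\subsection{The Map}

Fix $b\in[0.9,1)$, and take $L\ge1$ and $\eps$ small. The letter $C$ denotes constants that may depend on $f$, $b$, and later on a fixed test function and initial density. They never depend on $\eps$, $L$ or the number of collisions.

A particle with $|u|\le b$ crosses the layer $|y|\le\eps\max|f|$ much more steeply than the floor is inclined. Each descent therefore ends in exactly one collision, after which the particle leaves the layer. We label the descent by its \emph{arrival point} $z=(a,u)$, where $a$ is the abscissa at which the descending parabola, prolonged if necessary, cuts $y=0$. Define
\[
W(y,u)=\sqrt{c^2-2y/L},\qquad \Phi(y,u)=\int_0^yW(y',u)\,dy',\qquad \partial_u\Phi=-\frac{2uy}{c+W}.
\]
Here $W$ is the vertical speed at height $y$. The impact point $(x,y)$, with $y=\eps f(x)$ and slope $\lambda=\eps f'(x)$, and the reflected velocity $u_+$ are given by
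\begin{equation}
a=x-\partial_u\Phi(y,u),\qquad u_+=\frac{(1-\lambda^2)u-2\lambda W(y,u)}{1+\lambda^2}. \label{impact}
\end{equation}
The outgoing parabola cuts $y=0$ upwards at $\hat a=x+\partial_u\Phi(y,u_+)$. It cuts it downwards at $a_+=\hat a+L\Omega(u_+)$, where
\[
\Omega(u)=2u\sqrt{1-u^2}.
\]

By the implicit function theorem, the exact map $T:(a,u)\mapsto(a_+,u_+)$ has the form
\begin{equation}
u_+=u+\eps A(a,u),\qquad a_+=a+\eps B(a,u)+L\Omega(u_+). \label{map}
\end{equation}
The functions $A$ and $B$ are periodic in $a$. They are smooth in $(a,u,\eps,1/L)$, with bounded derivatives, on a neighborhood of the strip $S=\{|u|\le b\}$. The twist $\Omega'$ has exactly two zeros, both simple, at $u=\pm u_*$ with $u_*=1/\sqrt2$.

Equation (\ref{impact}) gives $x=a-\eps(u/c)f(a)+O(\eps^2)$, and then
\begin{equation}
A=-2cf'+2\eps\left[u\,(ff''-f'^2)+\frac{ff'}{Lc}\right]+O(\eps^2), \label{A}
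\end{equation}
with $f$ evaluated at $a$. Since $\overline{ff''}=-1/2$, we get $\overline A=-2\eps u+O(\eps^2)$ and $\overline{A^2}=2c^2+O(\eps)$. The term $ff''$ comes from the height of the impact and supplies half of $\overline A$. It is lost in the simplified map of Ref.~\cite{BSB}, which sets that height to zero.

For a smooth function $\varphi$, Taylor's formula now yields
\begin{equation}
\varphi(u_+)-\varphi(u)=\eps R(z)+\eps^2\mathcal L\varphi(u)+O(\eps^3),\qquad \mathcal L=\frac{d}{du}(1-u^2)\frac{d}{du}, \label{taylor}
\end{equation}
where $\overline R=0$ at each $u$ and $\|R\|_{C^1}\le C$. This is the Legendre operator found for random billiards in Refs.~\cite{FNZ,CFG}. Our task will be to control the term $\eps R$ along deterministic trajectories.

\subsection{Conservation of area}

Consider $Z=(u_+-u)x+\Phi(y,u)+\Phi(y,u_+)$, with $y=\eps f(x)$. The equation $\partial_xZ=0$ expresses conservation of the tangential velocity in the collision. Hence $dZ=\hat a\,du_+-a\,du$, and
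\[
u_+\,d\hat a-u\,da=d\left(u_+\hat a-ua-Z\right).
\]
The function in parentheses is periodic, and the shear $\hat a\mapsto a_+$ also changes $u\,da$ by an exact form. So $T$ preserves both the area $da\,du$ and $\oint u\,da$. It is injective because the motion is reversible.

Two consequences will be used. Every closed graph $u=h(a)$ meets its image. Also, writing $z_j=(a_j,u_j)=T^jz_0$, we have for any $F\ge0$ and any $j$
\begin{equation}
\int_{\{z_0,\dots,z_j\in S\}}F(z_j)\,dz_0\le\int_SF(z)\,dz. \label{liouville}
\end{equation}

Along the flights, the Liouville measure is proportional to $da\,du\,dt$, and a flight lasts $2Lc+O(\eps)$. In equilibrium, the density of the first arrival point therefore tends to $c/\pi^2$ as $\eps\to0$.

\subsection{Periodic points}

The simplest drifting trajectory jumps from crest to crest. In this subsection $\eps$ need not be small. Let the highest crest be at $(x_c,y_c)$ and put $Q=\eps|f''(x_c)|$. This curvature is positive, since a zero of $f''$ at a maximum could not be simple.

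With $\ell=L-2y_c$, a particle leaving the crest at angle $\theta$ from the vertical has range $\ell\sin2\theta$. It is a period-one point, modulo $2\pi$, when $\ell\sin2\theta=2\pi k$ for an integer $k\ge1$. Changes of height near the crest are of second order, so the linearized map is
\[
\delta x_+=\delta x+2\ell\cos2\theta\,\delta\theta,\qquad \delta\theta_+=\delta\theta+2Q\,\delta x_+.
\]
For the solution with $\theta>\pi/4$, the trace is $2-4Q\sqrt{\ell^2-4\pi^2k^2}$. The point is elliptic in the window
\begin{equation}
2\pi k<L-2y_c<\sqrt{4\pi^2k^2+Q^{-2}}, \label{window}
\end{equation}
whose length is asymptotic to $1/(4\pi kQ^2)$.

The rotation number is analytic and strictly monotone in $L$, so it is Diophantine for almost every $L$ in the window. By Herman's last geometric theorem \cite{FK}, an elliptic fixed point of a smooth area-preserving planar map is Lyapunov stable if its rotation number is Diophantine. An open set of trajectories then keeps $u$ above a positive constant forever. Islands on a corrugated floor were observed in Ref.~\cite{HG}; the calculation above gives the following statement.

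\begin{result}
For every floor and almost every $L$ in the windows (\ref{window}), the equilibrium MSD is bounded below by a positive multiple of $t^2$. The windows reach arbitrarily high energies and have infinite total length.
\end{result}

\subsection{Invariant curves}

A much stronger effect comes from the vanishing of the twist. Take $b=0.9$, $L$ large and $\eps\sqrt L$ small. Since $\Omega=1-4(u-u_*)^2+\dots$, we can use $I=L(1-\Omega(u))$ as a coordinate on the side $u>u_*$. The annulus $1\le I\le20$ lies in $u_*<u<u_*+3/\sqrt L$.

On this annulus $\Omega'$ and the $I$-derivatives of $u$ are $O(L^{-1/2})$. Equation (\ref{map}) becomes
\[
I_+=I+O(\eps\sqrt L),\qquad a_+=a+L-I+O(\eps\sqrt L),
\]
and the same bounds hold for any fixed number of derivatives. Moser's twist theorem \cite{Moser} states that a perturbation of an integrable twist map has an invariant closed graph, provided it is small in a fixed $C^k$ norm and closed graphs meet their images. The smallness required is uniform in $L$, which enters the unperturbed map only modulo $2\pi$. Thus there is an invariant graph $\Gamma$ in the annulus.

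Let $\mathcal R_+$ be the set of states whose current flight has $u>b$ or has its arrival point above $\Gamma$. The part of $S$ above $\Gamma$ is connected. Its image avoids $\Gamma$ and contains points near $u=b$, so the image lies above $\Gamma$. Any collision, including a grazing one, changes $u$ by at most $C\eps$, so a particle with $u>b$ cannot jump across $\Gamma$. Hence $\mathcal R_+$ is invariant. The same construction near $-u_*$ gives an invariant set $\mathcal R_-$.

By (\ref{semi}), as $L\to\infty$,
\[
\langle\mathbf 1_{\mathcal R_\pm}\rangle\to\frac{\pi-2}{4\pi},\qquad \langle u\mathbf 1_{\mathcal R_\pm}\rangle\to\pm\frac{1}{3\sqrt2\,\pi}.
\]
Invariance gives $\langle\Delta x\,\mathbf 1_{\mathcal R_\pm}\rangle=t\langle u\mathbf 1_{\mathcal R_\pm}\rangle$. The Cauchy--Schwarz inequality then yields, for every $t>0$,
\[
\frac{4}{9\pi(\pi-2)}+o(1)=\sum_\pm\frac{\langle u\mathbf 1_{\mathcal R_\pm}\rangle^2}{\langle\mathbf 1_{\mathcal R_\pm}\rangle}\le\frac{\langle\Delta x(t)^2\rangle}{t^2}\le\langle u^2\rangle=\frac14+o(1).
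\]
The constant on the left is about $0.124$.

We now show that the barrier is absent when $L\eps^2$ is large. Let $F=\max f'$ and $\delta=\eps F\sqrt{1-b^2}/20$. Choose an arc of the circle on which $f'\ge F/2$, with the values $F/2$ and $F$ at its ends. Call a continuous path \emph{wide} if $a$ covers an interval of length $4\pi$ along it while $u$ varies by at most $\delta$.

A wide path in $S$ contains a subpath that crosses a translate of the arc and stays in it. By (\ref{A}), on this subpath $u_+\le u-19\delta$, and $u_+$ covers an interval of length at least $18\delta$. In that interval choose one of length $\delta$ at distance at least $\delta$ from $\pm u_*$. Take a smaller subpath on which $u_+$ crosses it and stays in it.

Along this last subpath $L\Omega(u_+)$ changes by at least $L\delta^2/C$, which exceeds $7\pi$ if $L\eps^2$ is large. Meanwhile $a+\eps B$ changes by less than $3\pi$. Its image is therefore wide, and each point has moved down by at least $19\delta$. Starting from the line $u=b$ and repeating, we reach $u<-b$ in $O(1/\eps)$ collisions. By continuity, nearby trajectories do the same.

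\begin{result}
There are positive constants $L_0,\eps_0,k_1,k_2$, depending only on $f$, with the following properties for $L\ge L_0$ and $\eps\le\eps_0$.

(a) If $L\eps^2\le k_1$, a particle with $|u|>u_*+3/\sqrt L$ keeps its direction and has $|u|>u_*$ forever. In equilibrium, in physical units,
\[
0.12\,V^2t^2\le\langle\Delta x(t)^2\rangle\le0.26\,V^2t^2\qquad\text{for all }t>0.
\]

(b) If $L\eps^2\ge k_2$, an open set of particles starts with $u>0.8$ and later has $u<-0.8$.
\end{result}

The barrier thus opens at $V^2\sim g\alpha^3/\beta^2$. This is far above the usual chaos threshold $L\eps\sim1$, which is obtained by ignoring the zeros of the twist.

\section{Diffusion Process}

From now on we consider the limit
\begin{equation}
\eps\to0,\qquad \frac{L\eps^3}{(\ln L)^2}\to\infty, \label{regime}
\end{equation}
and write $K=L\eps$. The velocity changes appreciably over $\eps^{-2}$ collisions, and we must show that the terms $\eps R$ in (\ref{taylor}) act as unbiased noise for that long. We follow the stretching of nearly horizontal curves, as in the method of standard pairs \cite{Dolgopyat,BDZ}. The bounds on these curves will depend on the distance to the lines of zero twist.

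\subsection{Stretching of curves}

For $z\in S$ put
\[
\eta=\eps|\partial_aA|,\qquad \sigma=\frac1{L|\Omega'(u)|},\qquad \sigma_+=\frac1{L|\Omega'(u_+)|}.
\]
The strength of the stretching is measured by
\begin{equation}
\kappa(z)=K|\partial_aA|\min\{|\Omega'(u)|,|\Omega'(u_+)|\}=\frac{\eta}{\max\{\sigma,\sigma_+\}}.
\end{equation}
This function has Lipschitz constant at most $CK$.

The set where $\kappa$ is small has small area. In the coordinates $(a,u)$, and also in $(a,u_+)$, we have $\partial_aA=-2cf''(a)+O(\eps)$ in the $C^1$ norm. So on each horizontal line the set $|\partial_aA|\le d$ has length at most $Cd$. Since the zeros of $\Omega'$ are simple, integration over the second coordinate gives, for $r\ge1$,
\begin{equation}
\text{area}\{\kappa\le r\}\le\frac{Cr\ln K}{K},\qquad \int_{\{\kappa\ge r\}}\frac{K}{\kappa^2}\,dz\le\frac{C\ln K}{r}. \label{area}
\end{equation}
The second bound follows from the first by summing over the sets $2^ir\le\kappa<2^{i+1}r$.

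Call a curve $u=h(a)$ \emph{flat} at $z$ if
\begin{equation}
|h'|\le2\sigma,\qquad |h''|\le\eps+C_1L\sigma^3, \label{flat}
\end{equation}
where $C_1=16\max|\Omega''|$ on a neighborhood of $S$. Horizontal lines are flat. Let a dot denote $d/da$ along the curve, and put $J=\dot a_+$.

We claim that there is a constant $\kappa_0\ge8$ with the following property. If the curve is flat at $z$ and $\kappa(z)\ge\kappa_0$, then its image $u=h_+(a)$ is flat at $Tz$, and
\begin{equation}
|J|\ge\frac\kappa4,\qquad |h'|,\,|h_+'|\le\frac{C\eps}{\kappa}\le\eps,\qquad \frac{|\dot J|}{J^2}\le\frac{CK}{\kappa^2}. \label{stretch}
\end{equation}

To prove this, note that $\sigma,\sigma_+\le\eta/\kappa\le C\eps/\kappa$. Write $J=p+L\Omega'(u_+)q$, where
\[
p=1+\eps(\partial_aB+h'\partial_uB),\qquad q=\dot u_+=\eps\,\partial_aA+(1+\eps\,\partial_uA)h'.
\]
We have $|p|\le2$. Also $|q-\eps\,\partial_aA|\le3\sigma\le3\eta/\kappa$, so $\eta/2\le|q|\le2\eta$. Thus $|q|/\sigma_+\ge\kappa/2\ge4$, and
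\begin{equation}
|J|\ge\frac{|q|}{2\sigma_+}\ge\frac{\eta}{4\sigma_+}\ge\frac\kappa4,\qquad |h_+'|=\left|\frac qJ\right|\le2\sigma_+. \label{J}
\end{equation}
This proves the first two bounds in (\ref{stretch}) and the slope condition in (\ref{flat}).

Differentiating again gives $|\dot p|+|\dot q|\le C(\eps+L\sigma^3)$, together with the identities
\[
\dot J=\dot p+L\Omega''q^2+L\Omega'\dot q,\qquad h_+''=\frac{p\dot q-q\dot p-L\Omega''q^3}{J^3},
\]
where the derivatives of $\Omega$ are taken at $u_+$. By (\ref{J}), the last term of $h''_+$ is at most $C_1L\sigma_+^3/2$ in modulus. Moreover $\sigma/|J|\le4\sigma_+/\kappa$, so the other terms are at most $C(\eps+L\sigma_+^3)/\kappa^3$. For large $\kappa_0$ the image is therefore flat.

Finally, (\ref{J}) and $\sigma_+\le1$ give
\[
\frac{|\dot J|}{J^2}\le CL\sigma_+^2+\frac{C(\eps+L\sigma^3)\sigma_+}{\eta^2}\le\frac{CL\eta^2}{\kappa^2}+\frac{C\eps}{\eta\kappa}\le\frac{CK}{\kappa^2}.
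\]
The last step uses $\eta\le C\eps$ and $\kappa\le CK\eta/\eps$. The claim is proved.

\subsection{Loss of memory of the collision force}

We next show that the horizontal impulse is almost uncorrelated with the whole previous history of the velocity. Let $\rho$ be a smooth probability density supported in the interior of $S$. Define the cutoff
\[
\chi_r=\min\{1,\max\{0,\kappa/r-1\}\}.
\]
Let $G(u_0,\dots,u_n)$ be any function with $|G|\le1$ that has Lipschitz constant $1/\eps$ in each variable and vanishes when some $|u_j|\ge b$. For $R$ as in (\ref{taylor}) and every $n\ge1$, we prove
\begin{equation}
\left|\int\rho(z_0)\,G(u_0,\dots,u_n)\prod_{j<n}\chi_{\kappa_0}(z_j)\,R(z_n)\,dz_0\right|\le\frac{C\ln K}{\sqrt K}. \label{memory}
\end{equation}
The integrand is zero for trajectories that leave $S$. It is essential that $C$ does not depend on $n$.

First replace the last cutoff, $\chi_{\kappa_0}(z_{n-1})$, by $\chi_{\sqrt K}(z_{n-1})$. By (\ref{liouville}) and (\ref{area}), this changes the integral by at most $C\ln K/\sqrt K$. Denote the resulting factor in front of $R(z_n)$ by $w$.

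Fix $u_0$ and regard everything as a function of $a_0$. On the support of $w$, the successive images $u=h_j(a)$ of the horizontal line are flat. Their stretching factors satisfy $|J_j|\ge2$ for $j<n$, and $|J_{n-1}|\ge\sqrt K/4$. Put
\[
\Lambda_j=\frac{da_j}{da_0}=J_0\cdots J_{j-1}.
\]
Since $\overline R=0$, there is a periodic function $P$ with $\partial_aP=R$ and $|P|+|\partial_uP|\le C$. Then
\[
R(z_n)=\frac1{\Lambda_n}\frac{d}{da_0}P(z_n)-h_n'\,\partial_uP(z_n).
\]
The second term contributes at most $C\eps/\sqrt K$, by (\ref{stretch}).

We integrate the first term by parts. The function $w/\Lambda_n$, extended by zero, is periodic and Lipschitz in $a_0$, so there are no boundary terms. Each cutoff varies only where $r\le\kappa\le2r$, and hence $|\dot\chi_r|/|J|\le CK/\kappa^2$. Together with (\ref{stretch}), the product rule gives, on the support of $w$,
\[
\left|\frac{d}{da_0}\frac{w}{\Lambda_n}\right|\le\frac{C}{|\Lambda_n|}+\frac C\eps\sum_{j=0}^n|h_j'|\left|\frac{\Lambda_j}{\Lambda_n}\right|+C\sum_{j=0}^{n-1}\frac{K}{\kappa(z_j)^2\,|J_{j+1}\cdots J_{n-1}|}.
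\]
The three terms come from $\rho$, from $G$, and from the cutoffs and the factors $1/J_j$.

The first two terms are at most $C/\sqrt K$. Indeed, $|h_n'|\le C\eps/\sqrt K$, while for $j<n$ we have $|h_j'|\le\eps$ and $|\Lambda_j/\Lambda_n|\le C2^{j-n}/\sqrt K$.

We integrate the last sum over $z_0$ using (\ref{liouville}) and (\ref{area}). The term $j=n-1$, for which $\kappa\ge\sqrt K$, gives at most $C\ln K/\sqrt K$. A term $j<n-1$ gives at most $C2^{j-n}\ln K/\sqrt K$. Summing the geometric series proves (\ref{memory}).

\subsection{Diffusion of the velocity}

Let $z_0$ have density $\rho$, fix $s_1>0$, and consider $n\le s_1/\eps^2$. To turn (\ref{memory}) into a conditional expectation, we keep a blurred record of the trajectory. The auxiliary random variables below belong only to the proof and do not act on the particle.

Let $\xi_j$ be uniform on $[-\eps,\eps]$ and $\zeta_j$ uniform on $[\kappa_0,2\kappa_0]$, all independent of each other and of $z_0$. Put $\tilde u_j=u_j+\xi_j$. Stop the record at the first $n$, denoted $\nu$, for which
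\[
|\tilde u_n|\ge b-\eps\qquad\text{or}\qquad n\ge1\ \text{ and }\ \kappa(z_{n-1})<\zeta_{n-1}.
\]
By (\ref{liouville}) and (\ref{area}), the second cause acts with probability at most $Cs_1\ln K/(K\eps^2)$, which tends to zero. Let $\mathcal F_n$ be generated by $\tilde u_{j\wedge\nu}$ and the events $\{\nu\le j\}$ for $j\le n$, where $j\wedge\nu=\min(j,\nu)$.

On $\{\nu>n\}$, an $\mathcal F_n$-measurable variable $H$ with $|H|\le1$ is a function of $\tilde u_0,\dots,\tilde u_n$. Average $H\mathbf 1_{\{\nu>n\}}$ over the auxiliary variables. The $\zeta_j$ produce the cutoffs in (\ref{memory}). The $\xi_j$ produce an admissible function $G$, because shifting their density by $d$ changes it by at most $d/\eps$ in $L^1$. Taking $H$ to be the sign of $\E(R(z_n)\mid\mathcal F_n)$, we obtain for $n\ge1$
\begin{equation}
\E\left[\mathbf 1_{\{\nu>n\}}\,\big|\E(R(z_n)\mid\mathcal F_n)\big|\right]\le\frac{C\ln K}{\sqrt K}. \label{cond}
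\end{equation}

Now set $N_n=\E(\varphi(u_{n\wedge\nu})\mid\mathcal F_n)$, which differs from $\varphi(\tilde u_{n\wedge\nu})$ by $O(\eps)$. Equation (\ref{taylor}) gives
\[
\E(N_{n+1}-N_n\mid\mathcal F_n)=\mathbf 1_{\{\nu>n\}}\left[\eps^2\mathcal L\varphi(\tilde u_n)+\eps\,\E(R(z_n)\mid\mathcal F_n)+O(\eps^3)\right].
\]
We sum this identity, using (\ref{cond}) for $n\ge1$ and $|R|\le C$ for $n=0$. The outcome is
\begin{equation}
\varphi(\tilde u_{n\wedge\nu})-\eps^2\sum_{j<n\wedge\nu}\mathcal L\varphi(\tilde u_j)=M_n+e_n, \label{mart}
\end{equation}
where $M_n$ is a martingale and
\[
\E\max_{n\le s_1/\eps^2}|e_n|\le C(1+s_1)\left(\eps+\frac{\ln K}{\sqrt{L\eps^3}}\right)\longrightarrow0.
\]
This is the step that requires the full strength of (\ref{regime}).

Consider the stopped record as a function of $s=\eps^2n$. For stopping times $n_1\le n_2\le n_1+d/\eps^2$, apply (\ref{mart}) to $\varphi=u$ and $\varphi=u^2$. This gives
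\[
\E(\tilde u_{n_2\wedge\nu}-\tilde u_{n_1\wedge\nu})^2\le Cd+o(1).
\]
By Aldous's criterion \cite{Aldous}, the processes are tight. Their jumps are $O(\eps)$, so every limit is continuous.

By (\ref{mart}), every limit solves the martingale problem for $\mathcal L$ until it leaves $(-b,b)$. The coefficients of $\mathcal L$ are smooth and nondegenerate there, so this solution is unique \cite{EK}. It is the Legendre diffusion $Y(s)$, the height coordinate of Brownian motion on the unit sphere with the Laplacian as generator.

That Brownian motion never hits the poles. Taking $b$ close to $1$, the probability of stopping before $s_1$ is therefore as small as we wish. It follows that the true velocity $u_{\lfloor s/\eps^2\rfloor}$ converges in law to $Y(s)$. Approximation in total variation extends this conclusion to any initial probability density on $|u|<1$, and to initial laws converging to such a density.

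It remains to restore physical time. A flight lasts $2Lc+O(\eps)$. In units of $2L/\eps^2$, the elapsed time thus converges, jointly with the velocity, to
\[
\tau(s)=\int_0^sc(Y(s'))\,ds'.
\]
This clock is continuous, strictly increasing and unbounded, so its inverse converges as well. The time-changed process $U(\tau)=Y(s(\tau))$ has generator
\begin{equation}
\mathcal G=\frac1{\sqrt{1-u^2}}\,\frac{d}{du}(1-u^2)\frac d{du}. \label{G}
\end{equation}
The displacement is the time integral of a bounded velocity, so it converges too, with all its moments. We have proved the main result.

\begin{result}
Take the limit (\ref{regime}). Suppose that the law of the first arrival point converges in total variation to a fixed probability density $\rho$ on $|u|<1$, as it does in equilibrium. In physical units, let $v_x$ be the horizontal velocity and put
\[
t_c=\frac{2V}{g\eps^2}.
\]
Then, as processes on any bounded interval of $\tau$,
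\[
\left(\frac{v_x(t_c\tau)}{V},\ \frac{\Delta x(t_c\tau)}{Vt_c}\right)\longrightarrow\big(U(\tau),X(\tau)\big),\qquad X(\tau)=\int_0^\tau U(\tau')\,d\tau',
\]
in law and with all moments. Here $U$ is the diffusion with generator (\ref{G}), started from the $u$-marginal of $\rho$.
\end{result}

\section{Probability Distribution Function (PDF)}

Result 3 determines the scaling of the PDF $\Psi(x,t)$ of the displacement. In the variables $x/(Vt_c)$ and $\tau=t/t_c$, the measure $\Psi\,dx$ converges weakly to the law of $X(\tau)$. This law depends on neither the profile $f$ nor the parameters. We now compute its moments and its shape.

The generator $\mathcal G$ is self-adjoint with respect to the semicircle $\varpi$. Its Dirichlet form is $\mathcal E(\varphi)=(2/\pi)\int c^2\varphi'^2du$. The lowest nonzero eigenvalue of $-\mathcal L$ is $2$, and $c\le1$, so
\[
\mathrm{Var}_\varpi\,\varphi\le\frac2\pi\min_k\int_{-1}^1(\varphi-k)^2du\le\frac12\,\mathcal E(\varphi).
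\]
Thus $-\mathcal G$ has a spectral gap of at least $2$, and $U$ is ergodic. In equilibrium,
\[
\E[U(0)U(\tau)]=\int_{[2,\infty)}e^{-\gamma\tau}\,\omega(d\gamma),
\]
where $\omega$ is a positive measure of total mass $\int u^2d\varpi=1/4$.

As for random billiards \cite{CFG}, the diffusion coefficient follows from a Poisson equation. The equation $\mathcal G\psi=-u$ has the bounded, odd solution
\[
\psi(u)=\tfrac16\left(u\sqrt{1-u^2}+\arcsin u\right),\qquad \psi'=c/3.
\]
It gives the first two inverse moments of $\omega$:
\begin{align*}
\int\frac{\omega(d\gamma)}{\gamma}&=\mathcal E(\psi)=\frac{2}{9\pi}\int_{-1}^1(1-u^2)^2du=\frac{32}{135\pi},\\
\int\frac{\omega(d\gamma)}{\gamma^2}&=\int\psi^2d\varpi=\frac1{18\pi}\int_{-\pi/2}^{\pi/2}(\theta+\sin\theta\cos\theta)^2\cos^2\theta\,d\theta=\frac{\pi^2}{432}.
\end{align*}
The limiting equilibrium MSD is therefore
\begin{equation}
\mathcal M(\tau)=\E X(\tau)^2=2\int\frac{\gamma\tau-1+e^{-\gamma\tau}}{\gamma^2}\,\omega(d\gamma)=\frac{64\,\tau}{135\pi}-\frac{\pi^2}{216}+\mathcal E_1(\tau), \label{MSD}
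\end{equation}
with $0<\mathcal E_1(\tau)\le(\pi^2/216)e^{-2\tau}$. For small $\tau$, $\mathcal M(\tau)\sim\tau^2/4$.

A log--log plot of the MSD measures the local exponent $\mu(\tau)=\tau\mathcal M'/(2\mathcal M)$. This is also the limit of the local exponent of the ball, because $d\langle\Delta x^2\rangle/dt=2\langle\Delta x\,v_x\rangle$. The function $\mathcal M'$ vanishes at $0$ and is strictly increasing and strictly concave. Hence $\tau\mathcal M'/2<\mathcal M<\tau\mathcal M'$, which means $1/2<\mu(\tau)<1$.

For the shape of the PDF at large $\tau$, It\^o's formula gives
\[
X(\tau)=\psi(U(0))-\psi(U(\tau))+M(\tau),
\]
where $M$ is a martingale with quadratic variation $\frac29\int_0^\tau c(U)^3d\tau'$. By ergodicity, this variation divided by $\tau$ tends to $64/(135\pi)$. The martingale central limit theorem \cite{EK} shows that $X(\tau)/\sqrt\tau$ becomes Gaussian with that variance. All moments converge, since the quadratic variation is at most $2\tau/9$. At small $\tau$, continuity gives $X(\tau)/\tau\to U(0)$.

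\begin{result}
Take the limit of Result 3 first, with $\tau=t/t_c$ fixed.

(a) In equilibrium $\langle\Delta x^2\rangle/(Vt_c)^2\to\mathcal M(\tau)$. The local exponent tends to $1$ as $\tau\to0$, tends to $1/2$ as $\tau\to\infty$, and takes every value in between. As $\tau\to0$, the law of $\Delta x/(Vt)$ tends to the semicircle (\ref{semi}).

(b) For every initial density, as $\tau\to\infty$, the law of $\Delta x/\sqrt{2Dt}$ tends to the standard Gaussian, with all moments, where
\begin{equation}
D=\frac{64}{135\pi}\,\frac{V^3}{g}\left(\frac\alpha\beta\right)^2. \label{D}
\end{equation}
\end{result}

By a diagonal argument, (b) also holds when $t/t_c$ tends to infinity slowly enough together with the limit (\ref{regime}). In this regime the Gaussian hypothesis of Ref.~\cite{BSB} is thus correct at large $t/t_c$ with $\mu=1/2$, and its fitted constant is replaced by $1/(4D)$. Exponents between $1/2$ and $1$ are transient. If $\mathcal E_1$ is neglected, (\ref{MSD}) gives
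\[
\mu\simeq\frac{1}{2(1-\tau_0/\tau)},\qquad \tau_0=\frac{5\pi^3}{512},
\]
which equals $0.65$ near $t=1.3\,t_c$.

There is also a consequence at infinite time. In equilibrium $\langle\Delta x(t)^2\rangle^{1/2}$ is subadditive in $t$, so the ballistic weight
\[
\mathcal B=\lim_{t\to\infty}\frac{\langle\Delta x(t)^2\rangle}{V^2t^2}=\inf_{t>0}\frac{\langle\Delta x(t)^2\rangle}{V^2t^2}
\]
exists. Result 2 gives $\mathcal B\ge0.12$ when $L\eps^2\le k_1$. In the limit (\ref{regime}), $\limsup\mathcal B\le\mathcal M(\tau)/\tau^2$ for every $\tau$, and so $\mathcal B\to0$.

However, Result 1 gives $\mathcal B>0$ for some parameters with arbitrarily large $L\eps^3/(\ln L)^2$. Normal diffusion of the equilibrium MSD therefore cannot hold for all times throughout this regime. The order of limits in Result 4 cannot simply be exchanged.

\section{Conclusions and Outlook}

We have derived the horizontal transport of a bouncing ball from its exact dynamics. A barrier at the angle of maximum range keeps the MSD ballistic forever when $L\eps^2$ is small, and the barrier is absent when $L\eps^2$ is large. In the limit (\ref{regime}) the collision force loses its memory, and the PDF follows a scaling law that joins ballistic motion to normal diffusion. The crossover time $t_c$, the coefficient (\ref{D}) and the MSD (\ref{MSD}) contain no fitted quantity. At arbitrarily high energies there are still windows in which stable drifting orbits make the long-time MSD ballistic.

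The runs of Ref.~\cite{BSB} have $L\simeq800$, with $L\eps^2\simeq200$ in the normal case and $L\eps^2\simeq2$ in the superdiffusive case. The latter lies on the scale at which the barrier opens. We have not computed $k_1$, $k_2$ or a rate of convergence in Result 3, so we do not claim that Results 2--4 apply at those particular values.

Three problems remain open. The first is the scaling limit for $L$ between $\eps^{-2}$ and the range (\ref{regime}), where the barrier is gone but estimate (\ref{cond}) is too weak. The second is the length of the diffusive interval at fixed parameters, which requires control of grazing collisions and of trapping near islands. The third is the extension of the scaling law to slopes of order one.

\begin{thebibliography}{99}
\bibitem{LL} A. J. Lichtenberg and M. A. Lieberman, \emph{Regular and Chaotic Dynamics} (Springer, New York, 1992).
\bibitem{HG} T. Harayama and P. Gaspard, Phys. Rev. E \textbf{64}, 036215 (2001).
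\bibitem{BSB} A. L. Boscolo, V. B. da Silva Junior, and L. A. Barreiro, Normal and anomalous diffusion in a bouncing ball over an irregular surface, arXiv:2301.00275.
\bibitem{B25} L. A. Barreiro, Computational modeling of diffusive dynamics in a bouncer system with an irregular surface, arXiv:2509.10253.
\bibitem{FNZ} R. Feres, J. Ng, and H.-K. Zhang, Commun. Math. Phys. \textbf{323}, 713 (2013).
\bibitem{CFG} T. Chumley, R. Feres, and L. A. Garcia German, Knudsen diffusivity in random billiards: spectrum, geometry, and computation, arXiv:2005.14318.
\bibitem{BDZ} A. Blumenthal, J. De Simoi, and K. Zhang, Diffusion limit for a slow-fast standard map, Commun. Math. Phys. \textbf{374}, 187 (2020); arXiv:1806.06398.
\bibitem{CGM} D. del-Castillo-Negrete, J. M. Greene, and P. J. Morrison, Physica D \textbf{91}, 1 (1996).
\bibitem{FK} B. Fayad and R. Krikorian, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}, 193 (2009).
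\bibitem{Moser} J. Moser, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II \textbf{1962}, 1 (1962).
\bibitem{Dolgopyat} D. Dolgopyat, Trans. Amer. Math. Soc. \textbf{356}, 1637 (2004).
\bibitem{Aldous} D. Aldous, Ann. Probab. \textbf{6}, 335 (1978).
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence} (Wiley, New York, 1986), Chaps. 4, 7 and 8.
\end{thebibliography}

\end{document}
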